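\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Free-parameter witnesses, bounded differences, and a short proof of the exponent $5/7$ for the Erd\H{o}s--Straus conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E(N)$ be the set of $n\le N$ for which $4/n=1/x+1/y+1/z$ has no solution in positive integers. The exponent $2/3$ in Vaughan's bound $|E(N)|\ll N\exp(-c(\log N)^{2/3})$ was recently raised to $5/7$ by Dahan and to $3/4$ by Trybushnyi. We give a short elementary proof that
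\[
|E(N)|\ \ll\ N\exp\!\left(-c\left(\frac{\log N}{\log\log N}\right)^{3/4}\right).
\]
This contains Dahan's theorem, and differs from Trybushnyi's bound by the iterated logarithm. The only results quoted are two estimates of Mertens. We sift by residue classes whose parameters are free, so that their total mass is easy to compute, and we use a bounded-differences argument in place of the Bombieri--Vinogradov theorem or a cluster expansion.
\end{abstract}

\section{Introduction}

\subsection{Background and the two known routes beyond $2/3$}

Erd\H{o}s and Straus conjectured that
\begin{equation}\label{eq:ES}
\frac4n\ =\ \frac1x+\frac1y+\frac1z
\end{equation}
is soluble in positive integers for every $n\ge2$. Call a positive integer $n$ \emph{exceptional} if it is not, and let $E(N)$ be the set of exceptional $n\le N$. In 1970 Vaughan~\cite{vaughan} proved $|E(N)|\ll N\exp(-c(\log N)^{2/3})$ by removing soluble residue classes to prime moduli with the large sieve; see also~\cite{PW}.

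Composite moduli supply many more soluble classes, but these classes are correlated. Two recent papers overcome this difficulty.
\begin{enumerate}[(1)]
\item \emph{Conditioning on cofactors.} Dahan~\cite[Thm.~7.12]{dahan} proves
\begin{equation}\label{eq:57}
|E(N)|\ \ll\ N\exp\!\left(-c'\,\frac{(\log N)^{5/7}}{(\log\log N)^{2/7}}\right).
\end{equation}
He uses the congruences $pq\mid an+u$ with $pq\equiv-1\pmod{12ua}$, where $p$ is a large prime and $q$ is a small cofactor. Once $n$ is fixed modulo all cofactors, different primes $p$ act independently. Most of the work goes into estimating the resulting conditional mean. This takes the Landau--Page theorem, a Bombieri--Vinogradov theorem with the exceptional modulus removed, the Brun--Titchmarsh inequality, and a uniform count of coprime pairs $(u,a)$ subject to a congruence.
\item \emph{Cluster expansion.} Trybushnyi~\cite{tryb} proves the stronger bound $|E(N)|\ll N\exp(-c(\log N)^{3/4})$, with explicit constants and with uniformity when $4$ is replaced by a general numerator. He writes the second moment of a sieve weight as the partition function of a polymer gas and applies a Koteck\'y--Preiss criterion. Checking the criterion requires lattice-point estimates and an analysis of clusters of every size.
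\end{enumerate}

\subsection{Summary of main results}

We prove
\[
|E(N)|\ \ll\ N\exp\!\left(-c\left(\frac{\log N}{\log\log N}\right)^{3/4}\right)\qquad(\text{Theorem~\ref{thm:main}}),
\]
which gives~\eqref{eq:57} for every fixed $c'>0$ (Corollary~\ref{cor:57}). The proof has three parts, and Table~\ref{tab:compare} compares it with earlier ones.

\paragraph{1. Witnesses with free parameters (Section~\ref{sec:family}).}
We use the soluble classes
\begin{equation}\label{eq:nakayama}
n\ \equiv\ -4a^2d-h\pmod{4adh},
\end{equation}
which Elsholtz and Tao~\cite[Prop.~1.9]{ET} list and attribute to Nakayama~\cite{nakayama}. We take $h=pq$ with $p$ a large prime. Apart from a condition modulo $4$, no congruence ties $p$ to the other parameters. The expected number $\lambda$ of classes containing a random integer is therefore essentially a product of four harmonic sums.

\paragraph{2. Concentration of the conditional mean (Section~\ref{sec:CRT}).}
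Fix the residue $b$ of $n$ modulo the smaller primes. The conditional mean $\mu(b)$ is a sum over primes $p$ in progressions that depend on $b$, and we never evaluate it. We show instead that changing $b$ modulo one prime changes $\mu(b)$ very little. This is an upper bound with room to spare, so we may count all integers of a progression in place of its primes. It follows that $\mu(b)$ is concentrated around its average $\lambda$.

\paragraph{3. Transfer to $[1,N]$ (Section~\ref{sec:transfer}).}
Bonferroni's inequality, as in Brun's pure sieve, converts the probabilistic estimate into a count of integers.

\medskip
The overall frame is due to Dahan~\cite[\S7]{dahan}: a large prime times a cofactor without small prime factors, disjointness for fixed $p$, conditional independence, and the Bonferroni transfer. Conditioning on small primes is also a familiar device for covering systems~\cite{FFKPY,hough}. The concentration inequality is that of Hoeffding, Azuma and McDiarmid~\cite{mcdiarmid}, and the truncation error is bounded by a generating function, as it is in~\cite[\S2]{tryb}. We prove each of these steps in the form needed. Our contribution is to combine the classes~\eqref{eq:nakayama} with bounded differences, which removes the need for any information about primes in progressions to large moduli.

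\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Source} & \textbf{Saving in the exponent} & \textbf{Main tools}\\
\midrule
Vaughan~\cite{vaughan} & $(\log N)^{2/3}$ & large sieve, Bombieri--Vinogradov\\
Dahan~\cite{dahan} & $(\log N)^{5/7}(\log\log N)^{-2/7}$ & Landau--Page, Bombieri--Vinogradov\\
Trybushnyi~\cite{tryb} & $(\log N)^{3/4}$ & polymer gas, lattice-point counts\\
Theorem~\ref{thm:main} & $(\log N)^{3/4}(\log\log N)^{-3/4}$ & Mertens, bounded differences\\
\bottomrule
\end{tabular}
\caption{Upper bounds for the full exceptional set $E(N)$.}
\label{tab:compare}
\end{table}

\subsection{Notation}

The letters $p$ and $\ell$ denote primes. Implied constants are absolute, except in Corollary~\ref{cor:57}. Throughout, $X$ is a sufficiently large real number, and
\[
t:=\log X,\qquad R:=t^{16}.
\]
A positive integer is \emph{rough} if it has no prime factor $\le R$. We quote two estimates of Mertens (see~\cite[Thm.~2.7 and Cor.~4.12]{MV}): for $x\ge2$ and $r\in\{1,3\}$, and with certain constants $C_r$,
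\begin{equation}\label{eq:mertens}
\prod_{\ell\le x}\Big(1-\frac1\ell\Big)^{-1}\asymp\log x,\qquad
\sum_{\substack{p\le x\\ p\equiv r\ (4)}}\frac1p=\frac12\log\log x+C_r+O\Big(\frac1{\log x}\Big).
\end{equation}

\section{The witness family, disjointness, and harmonic mass}\label{sec:family}

A \emph{witness} is a quadruple $\alpha=(a,d,q,p)$ of positive integers, with $p$ prime, such that
\begin{equation}\label{eq:witness}
\begin{gathered}
a,q\le X,\qquad X^4<d\le X^9,\qquad X^{11}<p\le X^{22},\\
adq\ \text{is rough and squarefree},\qquad pq\equiv3\pmod4.
\end{gathered}
\end{equation}
There are at most $X^{33}$ witnesses. To each we attach the residue class
\[
A_\alpha\ :=\ \{n\in\Z:\ adqp\mid n+4a^2d+pq\},
\]
whose modulus $adqp$ is odd and squarefree. Let $W(n)$ be the number of witnesses $\alpha$ with $n\in A_\alpha$.

\begin{lemma}[Validity and disjointness]\label{lem:valid}\leavevmode
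\begin{enumerate}[(a)]
\item If $n$ is exceptional, then $W(n)=0$.
\item Distinct witnesses with the same prime $p$ have disjoint classes.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (a).} Suppose that positive integers $n,a,d,h$ satisfy~\eqref{eq:nakayama}. Write $n+4a^2d+h=4adhu$ and put $v=uh-a$. Then $4adv=n+h$, so $u,v\ge1$, and
\[
\frac1{adv}+\frac1{adun}+\frac1{duvn}\ =\ \frac{un+v+a}{aduvn}\ =\ \frac{u(n+h)}{aduvn}\ =\ \frac4n.
\]
Thus $n$ is not exceptional. The case $a=d=h=1$ covers all $n\equiv3\pmod 4$, and $4/n=1/(n/2)+1/n+1/n$ covers all even $n$.

An exceptional $n$ therefore satisfies $n\equiv1\pmod4$, so $4\mid n+4a^2d+pq$ for every witness $\alpha$. If $n$ were in $A_\alpha$, then~\eqref{eq:nakayama} would hold with $h=pq$, because $adqp$ is odd. This is a contradiction.

\medskip\noindent\emph{Proof of (b).} Let $n$ lie in the classes of both $(a,d,q,p)$ and $(a_1,d_1,q_1,p)$. Reducing modulo $p$ gives $a^2d\equiv a_1^2d_1\pmod p$. Both sides lie in $[1,X^{11}]$, so they are equal. Since $d$ and $d_1$ are squarefree, $a=a_1$ and $d=d_1$. Reducing modulo $d$ now gives $pq\equiv-n\equiv pq_1\pmod d$. As $p\nmid d$ and $q,q_1<d$, we get $q=q_1$.
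\end{proof}

\begin{lemma}[Harmonic mass]\label{lem:mass}
We have
\[
\lambda\ :=\ \sum_{\alpha}\frac1{adqp}\ \asymp\ \Big(\frac t{\log t}\Big)^3.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Sums over rough integers.} Let $S$ and $D$ be the sums of the reciprocals of the rough integers in $[1,X]$ and in $(X^4,X^9]$, respectively. By~\eqref{eq:mertens}, both are at most $\prod_{R<\ell\le X^9}(1-1/\ell)^{-1}\ll t/\log t$. Splitting off the prime factors $\le R$ of each $m\le X$ gives
\[
t\ \le\ \sum_{m\le X}\frac1m\ \le\ S\prod_{\ell\le R}\Big(1-\frac1\ell\Big)^{-1}\ \ll\ S\log t.
\]
The products of a prime in $(X^4,X^8]$ and a rough integer $\le X$ are distinct rough integers in $(X^4,X^9]$, so $D\gg S$ by~\eqref{eq:mertens}. Hence $S\asymp D\asymp t/\log t$.

\medskip\noindent\emph{Step 2: Summation over witnesses.} The sum of $1/(adq)$ over rough $a,d,q$ in the ranges~\eqref{eq:witness} is $S^2D$. If $adq$ is not squarefree, then for some $\ell>R$ either $\ell^2$ divides one of $a,d,q$ or $\ell$ divides two of them. Such triples contribute $\ll t^3\sum_{\ell>R}\ell^{-2}=o(1)$. For each remaining triple, the sum of $1/p$ over $X^{11}<p\le X^{22}$ with $p\equiv-q\pmod4$ is $\frac12\log2+o(1)$, by~\eqref{eq:mertens}. So $\lambda\asymp S^2D$.
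\end{proof}

\section{Conditional independence and concentration in the CRT model}\label{sec:CRT}

Put $M:=\prod_{R<\ell\le X^9}\ell$, so that $adq\mid M$ for every witness. In this section $n$ is uniformly distributed modulo $M\prod_{X^{11}<p\le X^{22}}p$, and $b:=n\bmod M$. By the Chinese Remainder Theorem (CRT), the residues of $n$ modulo the individual primes are independent and uniform. The conditional mean of $W=W(n)$ is
\begin{equation}\label{eq:mu}
\mu(b)\ :=\ \Ebb[W\mid b]\ =\sum_{\substack{\alpha\\ adq\,\mid\,b+4a^2d+pq}}\frac1p,
\qquad\text{and}\qquad\Ebb\,\mu(b)=\Ebb\,W=\lambda.
\end{equation}
The key point is that no single prime has much influence on $\mu$.

\begin{lemma}[Influence of one prime]\label{lem:influence}
There is an absolute constant $C$ such that, if $\ell\mid M$ and $b\equiv b'\pmod{M/\ell}$, then
\[
|\mu(b)-\mu(b')|\ \le\ c_\ell:=Ct^4\ell^{-3/4}.
\]
\end{lemma}

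\begin{proof}
Witnesses with $\ell\nmid adq$ contribute equally to $\mu(b)$ and $\mu(b')$. Let $\mu_\ell(b)\ge0$ be the part of the sum~\eqref{eq:mu} with $\ell\mid adq$. It suffices to show that $\mu_\ell(b)\ll t^4\ell^{-3/4}$ for every $b$.

Every witness counted in $\mu_\ell(b)$ satisfies
\begin{equation}\label{eq:two}
qp\equiv-b\pmod{ad},\qquad 4a^2d\equiv-b\pmod q,\qquad\gcd(q,2ad)=1.
\end{equation}
Also, for $V\ge1$ and any residue class $r\bmod m$, separating the first term and comparing the rest with an integral gives
\begin{equation}\label{eq:AP}
\sum_{\substack{V\le j\le X^{22}\\ j\equiv r\ (m)}}\frac1j\ \le\ \frac1V+\frac{22t}m.
\end{equation}

\medskip\noindent\emph{Step 1: The sum over $p$.} Fix $a,d,q$. By~\eqref{eq:two}, $p$ lies in a single class modulo $ad$. Since $p>X^{11}>ad$, the bound~\eqref{eq:AP} gives $\sum1/p\ll t/(ad)$.

\medskip\noindent\emph{Step 2: The sum over $d$.} Fix $a,q$. By~\eqref{eq:two}, $d$ lies in a single class modulo $q$. If $\ell\mid aq$, we use $d>q$ in~\eqref{eq:AP} and get $\sum1/d\ll t/q$. If $\ell\nmid aq$, then $\ell\mid d$, so $d$ lies in a single class modulo $\ell q$, and
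\[
d\ \ge\ \max(\ell,X^4)\ \ge\ \ell^{3/4}X\ \ge\ \ell^{3/4}q.
\]
In this case~\eqref{eq:AP} gives $\sum1/d\ll t/(\ell^{3/4}q)$.

\medskip\noindent\emph{Step 3: The sum over $a$ and $q$.} Combining the two steps,
\[
\mu_\ell(b)\ \ll\ t^2\sum_{\substack{a,q\le X\\ \ell\mid aq}}\frac1{aq}\ +\ \frac{t^2}{\ell^{3/4}}\sum_{a,q\le X}\frac1{aq}\ \ll\ \frac{t^4}{\ell^{3/4}}.\qedhere
\]
\end{proof}

\begin{proposition}[Exponential moments]\label{prop:moments}
We have $\Pbb(W=0)\ll e^{-\lambda}$ and $\Ebb\,3^W\ll e^{2\lambda}$.
\end{proposition}

\begin{proof}
Let $\theta\in\{-1,2\}$. With the convention $0^0=1$, both claims say that $\Ebb(1+\theta)^W\ll e^{\theta\lambda}$.

\medskip\noindent\emph{Step 1: The large primes.} Write $W=\sum_pJ_p$, where $J_p$ counts the witnesses with prime $p$ whose class contains $n$. By Lemma~\ref{lem:valid}(b), $J_p\in\{0,1\}$. Each $J_p$ depends only on $b$ and $n\bmod p$, so the $J_p$ are independent given $b$. Therefore
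\begin{equation}\label{eq:cond}
\Ebb\big[(1+\theta)^W\bigm|b\big]\ =\ \prod_p\big(1+\theta\,\Ebb[J_p\mid b]\big)\ \le\ e^{\theta\mu(b)}.
\end{equation}

\medskip\noindent\emph{Step 2: The primes dividing $M$.} Reveal the residues $b\bmod\ell$ one at a time, and let $\Delta_\ell$ be the change in the conditional expectation of $\mu(b)$ when $b\bmod\ell$ is revealed. Then $\mu(b)-\lambda=\sum_{\ell\mid M}\Delta_\ell$, and $\Delta_\ell$ has mean zero given the earlier residues. Since the residues are independent, Lemma~\ref{lem:influence} gives $|\Delta_\ell|\le c_\ell$. By convexity, the mean of $e^{\theta\Delta_\ell}$ given the earlier residues is at most $\cosh(\theta c_\ell)\le e^{\theta^2c_\ell^2/2}$. Applying this to each $\ell$, from last to first, we obtain
\[
\Ebb\,e^{\theta(\mu(b)-\lambda)}\ \le\ \exp\Big(2\sum_{\ell>R}c_\ell^2\Big)\ \ll\ 1,
\]
because $\sum_{\ell>R}c_\ell^2\ll t^8R^{-1/2}=1$. Averaging~\eqref{eq:cond} over $b$ completes the proof.
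\end{proof}

\section{Bonferroni transfer and the exponent $5/7$}\label{sec:transfer}

\subsection{From the CRT model to $[1,N]$}

The modulus of the model is much larger than $N$. We therefore majorize $\ind_{W=0}$ by a polynomial in $W$ of low degree.

\begin{proposition}[Transfer]\label{prop:transfer}
For all $N\ge1$, we have $|E(N)|\ll Ne^{-\lambda}+e^{204\lambda t}$.
\end{proposition}

\begin{proof}
\emph{Step 1: The majorant.} Let $k$ be the least even integer $\ge5\lambda$, so that $k\le6\lambda$. Put $B(w):=\sum_{j=0}^k(-1)^j\binom wj$. Then $B(0)=1$, while for integers $w\ge1$ Pascal's rule gives $B(w)=\binom{w-1}k$. Since $2^k\binom{w-1}k\le3^w$ by the binomial theorem,
\[
\ind_{w=0}\ \le\ B(w)\ \le\ \ind_{w=0}+2^{-k}3^w\qquad(w=0,1,2,\dots).
\]
As $2^5>e^3$, Proposition~\ref{prop:moments} yields $\Ebb\,B(W)\ll e^{-\lambda}+2^{-k}e^{2\lambda}\ll e^{-\lambda}$.

\medskip\noindent\emph{Step 2: Counting in residue classes.} We have
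\[
B(W(n))\ =\ \sum_{|F|\le k}(-1)^{|F|}\,\ind\Big[n\in\bigcap_{\alpha\in F}A_\alpha\Big],
\]
where $F$ runs over sets of witnesses. The number of terms is at most $(X^{33}+1)^k\le X^{34k}\le e^{204\lambda t}$. Each intersection is either empty or one residue class modulo a divisor of the modulus of the model. The number of its elements in $[1,N]$ thus differs by at most $1$ from $N$ times its probability. By Lemma~\ref{lem:valid}(a),
\[
|E(N)|\ \le\ \sum_{1\le n\le N}B(W(n))\ \le\ N\,\Ebb\,B(W)+e^{204\lambda t},
\]
and Step~1 finishes the proof.
\end{proof}

\subsection{Choice of parameters and the main bounds}

\begin{theorem}[Elementary bound for the exceptional set]\label{thm:main}
There is an absolute constant $c>0$ such that, for all $N\ge3$,
\[
|E(N)|\ \ll\ N\exp\!\left(-c\left(\frac{\log N}{\log\log N}\right)^{3/4}\right).
\]
\end{theorem}

\begin{proof}
Take $t=\eta(\log N)^{1/4}(\log\log N)^{3/4}$, where $\eta>0$ is a small constant. Once $N$ is large in terms of $\eta$, we have $\log t\asymp\log\log N$, and Lemma~\ref{lem:mass} gives
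\[
\lambda\ \asymp\ \eta^3\left(\frac{\log N}{\log\log N}\right)^{3/4},\qquad\lambda t\ \asymp\ \eta^4\log N,
\]
with implied constants independent of $\eta$. Fix $\eta$ so small that $e^{204\lambda t}\le N^{1/2}$. Then also $N^{1/2}\le Ne^{-\lambda}$, so Proposition~\ref{prop:transfer} gives $|E(N)|\ll Ne^{-\lambda}$. Bounded values of $N$ are absorbed by the implied constant.
\end{proof}

\begin{corollary}[The exponent $5/7$]\label{cor:57}
For every fixed $c'>0$, the bound~\eqref{eq:57} holds for all $N\ge3$, with an implied constant depending only on $c'$.
\end{corollary}

\begin{proof}
The ratio of $(\log N/\log\log N)^{3/4}$ to $(\log N)^{5/7}(\log\log N)^{-2/7}$ is
\[
(\log N)^{1/28}(\log\log N)^{-13/28},
\]
which tends to infinity. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Concluding remarks}

The iterated logarithm in Theorem~\ref{thm:main} comes from requiring $a$, $d$ and $q$ to be rough, which costs a factor $\log t$ three times in Lemma~\ref{lem:mass}. Roughness is what makes the influences $c_\ell$ small. The longer argument of~\cite{tryb} recovers the mass carried by the small primes, and its bound remains the best known. The paper~\cite{dahan} also studies certain structured sets of primes defined by divisor conditions. Those results play no part in~\eqref{eq:57} and are not considered here.

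\end{document}
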